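# Triply Transitive Sectional Monodromy Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the curves in $\mathbb P^r$, $r\ge3$, whose sectional monodromy group is triply transitive but does not contain the alternating group. Exactly two of them have a Mathieu group. Both are rational space curves of degree 24 in characteristic 2.

## 1. Introduction

A theorem of Rathmann [11] asserts that monodromy induces at least the alternating group on the generic hyperplane section of a smooth curve in $\mathbb P^r$, $r\ge4$. (In characteristic 0 every curve has the symmetric group; this underlies the uniform position principle of Harris [8].) Kadets [9] repaired and extended this result. He dealt with all curves in $\mathbb P^r$, $r\ge 3$, that are not strange, apart from one undecided case in characteristic 2. The present paper decides that case, and treats all strange curves for which the trisecant lemma holds. The difficulty is concentrated in characteristic 2, where Mathieu groups occur.

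Throughout, $X\subset\mathbb P^r$ is an integral nondegenerate curve of degree $d$ over an algebraically closed field $K$ of characteristic $p\ge0$. Its *sectional monodromy group* $G$ is the Galois group of its generic hyperplane section. The curve is *strange* if all its tangents pass through one point. The group $G$ is always 2-transitive. For $r\ge3$ it is 3-transitive exactly when the generic secant is not a trisecant. We prove three theorems.

**Theorem I.** *If $r\ge3$, and $G$ is 3-transitive and does not contain $A_d$, then up to projective equivalence one of the following holds:*

(i) *$r=3$, $X$ is $(1:t:t^q:t^{q+1})$ for a power $q\ge5$ of $p$, and $G=PGL(2,q)$;*

(ii) *$p=2$, $d=2^n\ge8$, $X$ is $(f_0:\dots:f_r)$ with all $f_i\in\langle 1,t,t^2,t^4,\dots,t^{2^n}\rangle$, and $G=AGL(n,2)$; or*

(iii) *$p=2$, $r=3$, $G=M_{24}$, and $X$ is one of*
$$X_1=(1:t:t^4:t^{24}),\qquad X_2=(t^3:t^4:t^8:(t+1)^{24}).$$

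**Theorem II.** *In characteristic 2 the curves $X_1$ and $X_2$ are inequivalent, and each has sectional monodromy group $M_{24}$.*

**Theorem III.** *If $r\ge4$ and the generic hyperplane section of $X$ is in linearly general position, then $G\ge A_d$. In particular, that section is in uniform position.*

The curve in (i) is Rathmann's. Ballico [2] studied the case $r\ge4$ under the trisecant lemma, and was led to the degrees $2^n$. For $r\ge6$, Theorem III is immediate from the list of multiply transitive groups; for $r=4,5$ the Mathieu groups have to be excluded. The curve $X_1$ goes back to the $M_{24}$-coverings of Abhyankar and Yie [1] (see also [5], [14]). We have not found $X_2$ in the literature.

The method comes from the work of Cameron and Kantor on antiflag transitive groups [4, Section 5], where it is credited to Perin. There a $p$-subgroup has long orbits, the stabilizer in it of a point from a short orbit is shown to retain them, and this forces invariant subspaces into existence. In our situation the $p$-subgroup is the wild inertia group along the planes through the strange point. A two-point stabilizer in it retains all the remaining orbits (5.1). This disposes quickly of the groups $P\Gamma L(2,q)$ and of odd characteristic. Inside $M_{24}$ it produces an octad, and subspaces of the complementary $AG(4,2)$, from which the curve can be reconstructed. The use of inertia groups at tangent planes follows Kadets [9].

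Section 3 proves Theorem II and Section 4 handles affine groups; both are independent of the rest. Sections 5–7 concern strange space curves. The proofs are completed in Section 8.

## 2. Preliminaries

Coordinates may lie in a large algebraically closed extension of $K$, and "generic" means generic over $K$. Let $C$ be the normalization of $X$, $g$ its genus, and $\Lambda$ the linear system of hyperplane sections. A point of $C$ is a *place*, or a *branch* at its image in $X$. Linear dependence of places refers to their images. For a point $a$ of $\mathbb P^r$, let $F_a$ be the base divisor of the hyperplanes through $a$. The *multiplicity* of a branch at $a$ is its coefficient in $F_a$. The 2-part of an integer $i$ is written $i_2$.

Let $\Omega$ be the generic hyperplane section. The variety $Z_j$ of all $(H,z_1,\dots,z_j)$, where the $z_i$ are independent places on the hyperplane $H$, is smooth and irreducible. Hence $G$ is transitive on the independent $j$-tuples from $\Omega$, and each of these is a generic point of $C^j$.

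**Theorem 2.1** ([3, Sections 7.3, 7.4]). *A 3-transitive group of degree $d$ not containing $A_d$ is one of the following: $AGL(n,2)$ with $n\ge3$; $2^4{:}A_7$; a subgroup of $P\Gamma L(2,q)$ with $d=q+1\ge6$; $M_{11}$ with $d=11$ or $12$; or $M_{12}$, $M_{22}$, $\mathrm{Aut}\,M_{22}$, $M_{23}$, $M_{24}$ in its natural action.*

**Theorem 2.2** (Kadets [9, Theorem 1.4]). *If $r\ge3$ and $X$ is not strange, then either $G\ge A_d$; or $r=3$, $X$ is equivalent to $(1:t:t^q:t^{q+1})$ and $G=PGL(2,q)$; or $r=3$, $p=2$, the tangent variety of $X$ is a smooth quadric and $G\le AGL(n,2)$.*

**Theorem 2.3** (Rathmann [11, Proposition 1.10]). *For $r\ge3$, projection from a general point of $\mathbb P^r$ does not change $G$.*

Let $Y$ be the normalization of the dual projective space in the splitting field of $\Omega$. Each $x\in\Omega$ defines a morphism $Y\to C$. Given a hyperplane $H$, choose a geometric point $\eta$ of $Y$ above it, and let $G(H)$ be its stabilizer in $G$. The *cluster* of a place $z$ on $H$ is $\{x\in\Omega\mid x(\eta)=z\}$. Its size is the multiplicity of $z$ in the divisor of $H$.

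**Lemma 2.4.** *$G(H)$ preserves every cluster. If $z_1,\dots,z_j$ are independent places on $H$, then $G(H)$ is transitive on the product of their clusters.*

*Proof.* The first assertion is clear. Two tuples $\mathbf x,\mathbf x'$ in the product are independent, so $\mathbf x'=\mathbf x\circ\sigma$ for some $\sigma\in G$. Since $Z_j$ is normal, it is the quotient by $G_{\mathbf x}$ of the open subset of $Y$ on which $\mathbf x$ is independent. The points $\eta$ and $\sigma\eta$ have the same image in $Z_j$, so they differ by an element of $G_{\mathbf x}$. Thus $\sigma$ can be chosen to fix $\eta$. ∎

If $H$ is generic among the hyperplanes through a point defined over $K$, then $G(H)$ is the inertia group of a discrete valuation. It then has a normal Sylow $p$-subgroup with cyclic quotient.

Call a pencil in $\Lambda$ *reduced* if its generic member is. Its moving part is then a separable map $C\to\mathbb P^1$. The inertia group $J$ at a member $H$ is a subgroup of $G(H)$, and has a normal Sylow $p$-subgroup with cyclic quotient. It has one fixed point for each base point of the pencil, and one orbit of length $\nu$ for each place above $H$ of ramification index $\nu$.

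If $\delta$ is the different exponent at such a place, put $\mathrm{sw}=\delta-\nu+1$. This is the Swan conductor of the orbit, and is computed from the orbits of the higher ramification groups [12, Chapter VI]. Consequently, *orbits on which the Sylow $p$-subgroup of $J$ is semiregular have conductors proportional to their lengths.* When $p=2$, $\delta$ is always even, being the order of a derivative.

We also need some facts on ramification polygons (compare [7]). Suppose that $p=2$ and that the map is locally a power series $y(\tau)$ whose order $\nu>1$ is a power of 2. Let $\rho$ be the odd part of the order of the group induced by $J$ on this orbit. The *breaks* are the $\nu-1$ numbers $\mathrm{ord}(\tau'/\tau-1)$, for the conjugates $\tau'\ne\tau$. They are the slopes, up to sign, of the Newton polygon of the points
$$\big(j,\ \mathrm{ord}(\tau^jD^jy)-\nu\big),\qquad 1\le j\le\nu,$$
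where $D^j$ is the Hasse derivative. Their sum is $\mathrm{sw}$.

**Lemma 2.5.** (i) *The vertices have $j$ a power of 2. Every break is at least $1/\rho$, so $\mathrm{sw}\ge(\nu-1)/\rho$.*

(ii) *If $\tau^i$ occurs in $y$ and $\nu<i<2\nu$, then $i-\nu\ge(\nu-i_2)/\rho$. If equality holds, at least $\nu-i_2$ breaks equal $1/\rho$.*

(iii) *$\rho=1$ if and only if the denominators of all breaks are powers of 2.*

*Proof.* The term $\tau^i$ contributes to $D^jy$ when $\binom ij$ is odd, and the least such $j>0$ is $i_2$. So each vertex has the form $(i_2,i-\nu)$. The last side ends at $(\nu,0)$. Hence the smallest break is $(i-\nu)/(\nu-i_2)$ for some $i$, and this has odd denominator. That denominator divides $\rho$. This proves (i), and (ii) follows by considering the point of abscissa $i_2$.

One direction of (iii) is clear. For the other, let $\omega$ induce a permutation of odd prime order on the conjugates. Choose an $\omega$-invariant ball of conjugates whose maximal proper sub-balls are not all invariant. Its size is a power of 2, so it contains a conjugate $\tau_1$ fixed by $\omega$. The sub-balls are distinguished by the leading coefficients of $\tau'/\tau_1-1$. If the relevant break has 2-power denominator, then $\omega$ fixes these coefficients, a contradiction. ∎

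The following properties of the Mathieu groups are standard [6, Chapters 10, 11].

**(2.6)** (a) Nontrivial elements of $M_{11}$ (of degree 11), $M_{12}$ and $M_{24}$ fix at most 3, 4 and 8 points respectively. The group $M_{11}$ of degree 12 lies in $M_{12}$. The stabilizer of four points in $M_{12}$ is regular on the other eight.

(b) In $M_{24}$, elements of order 3 fix 0 or 6 points, those of order 5 fix 4, and those of order 7 fix 3. There are no elements of order 9, and a Sylow 3-subgroup is nonabelian of order 27. If a nontrivial element fixes 8 points, these form an octad.

(c) The stabilizer of an octad $O$ acts on the complement $V$ as $AGL(4,2)$. It acts on $O$ as $A_8$, with the translations as kernel. A 3-cycle on $O$ corresponds to a linear map with no nonzero fixed vector. The splittings of $O$ into two tetrads correspond bijectively to the 2-spaces $W$ of $V$. The product of the Klein four-groups on the two tetrads consists of the linear maps trivial on $W$ and $V/W$. Each double transposition $\sigma$ in this product has $[V,\sigma]=W$.

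(d) The stabilizer of a 3-set acts on the other 21 points as $P\Gamma L(3,4)$. The elements odd on the 3-set are those that are not linear, and the lines extend the 3-set to octads. Hence the stabilizer of four points permutes five further tetrads. It induces $A_5$ on them, with kernel $2^4$.

**Lemma 2.7.** *Let $J\le M_{24}$ fix four points, have a normal Sylow 2-subgroup, and not be a 2-group. Then $J$ induces $\mathbb Z_5$, $\mathbb Z_3$ or $A_4$ on the five tetrads. An element of order 3 in $J$ preserves two tetrads and induces a 3-cycle on each. Moreover, $J$ cannot have orbits of lengths 12 and 8.*

*Proof.* The first assertion comes from the list of subgroups of $A_5$, and the second from (2.6b). If 3 divides $|J|$, then the orbits on the 20 points refine a partition $4+4+12$ or $4+16$. ∎

## 3. The examples

*Proof of Theorem II.* The curves have points of multiplicity 20 and 19 respectively. A curve of degree 24 has at most one point of multiplicity greater than 12, so they are inequivalent.

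We use the linearization device of [1], [5], [14]. Let $A$ be the algebra of functions on $\Omega$ over the field of the generic plane. Suppose that a subspace $S$ of $A$ is closed under squaring. Over the splitting field, the reduced echelon basis of $S$ is then fixed by squaring, and so consists of 0–1 vectors. Thus $G$ preserves a binary code of dimension $\dim S$. If $2\le\dim S\le22$, it follows that $G\not\ge A_{24}$.

For $X_1$ we have $t^{24}=\alpha t^4+\gamma t+\beta$ in $A$. Let $S$ be spanned by the $t^i$ with $i\in\{0,1,2,4,8,16,3,6,12,9,18,13\}$. Multiplying the relation by $1,t^2,t^8,t^{12}$ shows that $t^{24},t^{26},t^{32},t^{36}\in S$, as required.

For $X_2$ we have
$$t^{24}+t^{16}+\beta t^8+\alpha t^4+\gamma t^3+1=0 .$$
Let $S$ be spanned by $t^7+t^{-1}$ and the $t^i$ with $i\in\{0,1,2,4,8,16,3,6,12,11,22\}$. Multiplying the relation by $1$ and $t^8$ gives $t^{24},t^{32}\in S$. Multiplying it by $t^{-2}$ and by $t^4+t^{-4}$ gives
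$$t^{14}+t^{-2}=t^{22}+\beta t^6+\alpha t^2+\gamma t,$$
$$t^{28}+t^{-4}=(\beta+1)(t^{12}+t^4)+\alpha(t^8+1)+\gamma(t^7+t^{-1}).$$
The first equation shows that $(t^7+t^{-1})^2\in S$. Its square, together with the second, shows that $t^{44}\in S$. So $S$ is closed under squaring.

In both cases $G$ is therefore $PSL(2,23)$, $PGL(2,23)$ or $M_{24}$, these being the other 2-transitive groups of degree 24. The plane $t^4$ has multiplicity 20 at $t=\infty$, so 5 divides $|G|$ by (2.4). Hence $G=M_{24}$. ∎

## 4. The affine case

**Proposition 4.1.** *If $r\ge3$ and $G$ is $AGL(n,2)$ with $n\ge3$, or $2^4{:}A_7$, then $p=2$ and $\Lambda\subseteq\langle1,t,t^2,t^4,\dots,t^{2^n}\rangle$ for a suitable coordinate $t$ on $C\cong\mathbb P^1$. In particular, $X$ is strange.*

*Proof.* Let $\{x,y,z,w\}$ be a plane of the affine space $\Omega$. We first show that $w$ is rational over $K(x,y,z)$. If $r=3$, this holds because $x,y,z$ span the generic plane and $G_{xyz}$ fixes $w$.

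If $r\ge4$, then $G$ has two orbits on quadruples of distinct points, and exactly one of them consists of linearly independent quadruples. If $x,y,z,w$ were independent, the distinct planes $\langle x,y,z\rangle$ and $\langle x,y,w\rangle$ would both contain all other points of $\Omega$. This is impossible, since no three are collinear. So $w$ is the unique further point of $X$ in $\langle x,y,z\rangle$, and the claim follows.

The class of the divisor $x+y+z+w$ now defines a rational map $C^3\to\mathrm{Pic}\,C$. This is a morphism of the form $\alpha_1(x)+\alpha_2(y)+\alpha_3(z)$ [10, Sections 2, 3]. Interchanging $z$ and $w$ gives $\alpha_3(z)=\alpha_3(w)$, so $\alpha_3$ is constant. Likewise so are $\alpha_1$ and $\alpha_2$.

Thus all planes of $\Omega$ are linearly equivalent. Since $d\ge8$, so are any two parallel pairs. Hence the class of $2(z+w)$ is constant, and $g=0$.

For fixed $x,y$, the map $z\mapsto w$ is an involution of $\mathbb P^1$ defined over $K(x,y)$. By 3-transitivity it agrees with a translation of $\Omega$ outside $\{x,y\}$. Parallel pairs give involutions agreeing on at least four points, and hence equal. So the translation group of $\Omega$ is induced by an elementary abelian subgroup of $PGL_2$ of order $2^n\ge8$.

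This forces $p=2$, and the involutions have a common unique fixed point. That point is algebraic over each of $K(x,y)$, $K(x,z)$, $K(y,z)$, and so is defined over $K$. Take it to be $t=\infty$. Then $\Omega$ is a coset of a finite additive group, so the generic member of $\Lambda$ has the stated form. All tangents pass through the point whose coordinates are the coefficients of $t$. ∎

## 5. A $p$-subgroup with long orbits

In Sections 5–7 we assume that *$r=3$, that $X$ is strange with centre $c$, and that $G$ is a group in (2.1) other than $AGL(n,2)$.* Every nontrivial element of such a group fixes fewer than $d/2$ points.

Let $m>1$ be the inseparable degree of the projection from $c$; it is a power of $p$. The planes through $c$ have divisors $F_c+mD$, where $D$ runs through a base-point-free net of some degree $k\ge2$. This net defines a separable map $\psi:C\to\mathbb P^2$. For a branch $u$ at $c$, let $e(u)$ be the multiplicity of $u$ in the generic $D$ containing $u$. Then $1\le e(u)\le k-1$.

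A *cusp* is a point of $X$, other than $c$, carrying a branch of multiplicity greater than 1. A plane containing neither $c$ nor a cusp is transversal to every branch. A line containing neither $c$ nor a cusp is the axis of a reduced pencil.

Let $z_1,z_2$ be a generic pair of places, and put $H=\langle c,z_1,z_2\rangle$. This is a generic plane through $c$, with divisor $F_c+m(z_1+\dots+z_k)$. We fix the following notation:

- $B_i$ is the cluster of $z_i$, and $R=\Omega-(B_1\cup B_2)$;
- $I=G(H)$, and $P$ is its normal Sylow $p$-subgroup;
- the *secant pencil* is the pencil with axis $z_1z_2$, and $J$ is its inertia group at $H$.

The group $J$ fixes points $x\in B_1$ and $y\in B_2$. It is transitive on $B_1-\{x\}$, on $B_2-\{y\}$, and on every other cluster. Put $N=P_{xy}$.

**Lemma 5.1.** (i) *$P$ induces a regular group on each of $B_1$ and $B_2$. The group $N$ fixes $B_1\cup B_2$ pointwise, and $|P:N|=m^2$.*

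(ii) *$N$ and $P$ have the same orbits on $R$. For $o\in R$, the group $P_o$ is transitive on $B_1\times B_2$.*

(iii) *If $o$ lies in the cluster of a branch at $c$, and $\psi(z_i)\ne\psi(z_j)$, then $P_o$ is transitive on $B_i\times B_j$.*

(iv) *$N\ne1$.*

*Proof.* On a transitive $I$-set, the length of each $P$-orbit is the $p$-part of the size of the set. So $P$ is transitive on $B_1\times B_2$, by (2.4). The group $P_x$ is normal in $I_x$, which is transitive on the $m-1$ points of $B_1-\{x\}$. Hence $P_x$ fixes these points. The same applies to $y$, and (i) follows.

No third place lies on the line $z_1z_2$. So $I$ is transitive on $B_1\times B_2\times B$ for any other cluster $B$, and the $P$-orbits on this set have length $m^2|B|_p$. Thus $P$ is transitive on $B_1\times B_2\times o^P$ for $o\in B$. This proves (ii). The proof of (iii) is the same, since $c,z_i,z_j$ are independent.

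If $N=1$, then $P$ fixes $R$ pointwise, and $P_x\ne1$ moves only the $m\le d/2$ points of $B_2$. This proves (iv). ∎

Note that $J\le I_{xy}$, and that the Sylow $p$-subgroup of $J$ has the same orbits as $N$.

**Proposition 5.2.** *$G$ is a Mathieu group or $\mathrm{Aut}\,M_{22}$. Moreover $p=2$, $m\in\{2,4\}$ and $d\ne11$. If $d=12$ then $m=2$.*

*Proof.* Suppose $G\le P\Gamma L(2,q)$, and put $P_0=P\cap PGL(2,q)$. For $o\in R$ the group $P_o$ is not cyclic, by (5.1ii), so it meets $P_0$ nontrivially. Nontrivial elements of $P_0$ fix at most two points.

If $m\ge3$, then $P_0$ is semiregular on $B_1$ by (5.1i), so $|P_0|\le m$. If $m=2$, then $P_0\cap N=1$, and a nontrivial element of $P_0$ fixing a point of $R$ must act nontrivially on both $B_1$ and $B_2$. So there is at most one such element. In either case $|R|\le2(m-1)$. But $N\ne1$ fixes $2m\ge4$ points, so $2m\le\sqrt q+1$. Then $q+1\le4m-2\le2\sqrt q$, which is absurd.

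Suppose $G=2^4{:}A_7$. Since $A_7$ contains no transvections, each of its 2-elements $\sigma\ne1$ with $\mathrm{rank}(\sigma-1)\le2$ satisfies $\ker(\sigma-1)=\mathrm{im}(\sigma-1)$. As $N\ne1$, we have $m=2$, and $B_1\cup B_2$ is an affine plane, with direction $W$ say. Then $N$ preserves each coset of $W$, and hence so does $P$. An element of $P$ inducing a transposition on $B_1\cup B_2$ has linear part trivial modulo $W$ but nontrivial on $W$. This contradicts the above property.

So $G$ is one of the remaining groups. Since $|P|=m^2|N|\ge p^3$, we have $p\le3$. If $p=3$, then $G$ is $M_{12}$ or $M_{24}$, $|P|=27$ and $m=|N|=3$. Since $N$ fixes six points, $G=M_{24}$. All orbits of $P$ have length at most 3, so $P$ is abelian, contrary to (2.6b). Thus $p=2$, and the rest follows from (2.6a). ∎

**Lemma 5.3.** *Let $u$ be a branch at $c$ whose multiplicity $\nu$ is a power of 2, and suppose that $me<\nu$, where $e=e(u)$. Then $\tau^{\nu+me}$ occurs in the local equation of the secant pencil at $u$, and*
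$$me\ge\big(\nu-(me)_2\big)/|I:P| .$$

*Proof.* The local equation is $H/H_1$, where $H_1$ is a plane not through $c$. Up to a scalar, its terms of degree less than $2\nu$ do not depend on $H_1$. The coefficient in question is therefore a linear form in $H$. This form is nonzero, since some plane through $c$ has order exactly $\nu+me$ at $u$. Now apply (2.5ii). ∎

The secant pencil is ramified only at $H$ and at the planes through cusps. At the plane through a cusp $a$, its inertia group $J_a$ is nontrivial. The clusters of the branches at $a$ are orbits of $J_a$, and all other points are fixed. Also $\deg F_a\le m(k-1)$. Hence:

**(5.4)** *If $k=2$ there are no cusps. If $d=24$, every cusp $a$ has $\deg F_a\ge16$, and so there is at most one.*

If $d>12$, we regard $G$ as a subgroup of $M_{24}$ acting on $\Omega\cup\Delta$, where $\Delta$ is an invariant set of at most two points.

## 6. The case $m=2$

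In this section we show that $m=2$ is impossible. Put $T=B_1\cup B_2$. The group $I_{xy}$ fixes $T$ pointwise.

**Lemma 6.1.** *$d\ne12$.*

*Proof.* Suppose $d=12$. By (2.6a), $I_{xy}=N$ is semiregular on the eight points of $R$, and $I=P$.

If $|N|=2$, then $P$ is a group of order 8 with six orbits of length 2. Each of its seven involutions moves at least four of these pairs, while each pair is moved by only four involutions. This gives $28\le24$.

So $|N|\ge4$. Then $k=2$, $g=0$, there are no cusps, and $e(u)=1$ for all branches $u$ at $c$. The secant pencil has degree 10, so its different has degree 18. If $|N|=4$, there are two branches at $c$ with the same different exponent, namely 9; but this must be even. If $|N|=8$, then (5.3) gives $2\ge6$. ∎

Thus $G\le M_{24}$.

**Lemma 6.2.** *There is a $P$-invariant octad $O=T\cup T'$ containing $\Delta$ and all the $B_i$. In particular $k\le4$. Every $N$-orbit on the complement $V$ of $O$ has length at least 4, and at least 8 if $N$ is transitive on $T'$. Moreover, either $I=P$, or else $|I:P|=3$, $k=2$ and $V$ is a single cluster.*

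*Proof.* Let $h\in P$ induce a transposition on $T$. Apply (2.6d) to a 3-subset of $T$ containing the two points moved by $h$. The 2-group $\langle N,h\rangle$ fixes the fourth point of $T$, and a line of $PG(2,4)$ through it. Let $T'$ be the rest of this line. In suitable coordinates, $\langle N,h\rangle$ acts on the complementary affine plane $V=\mathbb F_4^2$ by maps
$$(a,b)\mapsto(a^\theta+\alpha,\ b^\theta+\beta a^\theta+\gamma),\qquad\theta\in\mathrm{Aut}\,\mathbb F_4 .$$
Here $\theta=1$ on $N$, and $\theta\ne1$ for $h$. An element of $N$ translates the vertical lines by $\alpha$, and the points of $T'$ by $\beta$. Its square is the translation by $(0,\alpha\beta)$. Let $\bar N\le\mathbb F_4$ be the group of values of $\alpha$ on $N$, and let $Z$ be the group of all four vertical translations.

By (5.1ii), $h(o)\in o^N$ for all $o\in R$. Every vertical line meets $R$, so $a^2+a+\alpha_h\in\bar N$ for all $a$. Hence $1\in\bar N$.

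If $\beta$ is not identically zero on $N$, then some element of $N$ has $\alpha\beta\ne0$. All its cycles on $V$ have length 4, and $N\cap Z\ne1$. Otherwise $N$ consists of translations. The points $o$ with $h(o)-o\in N$ then form an affine $\mathbb F_2$-subspace having at least 14 points, which must be $V$. It follows that $|N|\ge4$. In both cases the orbits on $V$ have length at least 4. So $\Delta$ and the $B_i$ lie in $O$, and $O$ is $P$-invariant by (5.1ii).

Suppose $N$ is transitive on $T'$. If $|\bar N|=4$, the orbits on $V$ have length at least $4|N\cap Z|\ge8$. If $|\bar N|=2$, the elements with $\alpha=1$ generate $N$, so their squares generate $Z$. Again the orbits have length at least 8.

Finally, suppose $I\ne P$, so that $I_{xy}\ne N$. As $\bar N\ne0$, (2.7) shows that $I_{xy}$ induces $A_4$ on the five tetrads, that $\bar N=\mathbb F_4$, and that some element $\omega$ of order 3 induces a 3-cycle on $T'$. Then no $B_i$ lies in $T'$, so $k=2$. Also $|\Delta|\ne2$. Since $h$ moves points of $T'$, it moves points of $T'\cap R$, and hence so does $N$. Therefore $N\cap Z\ne1$. By (2.6c), $\omega$ is irreducible on $Z$. So $Z\le N$, and $N$ is transitive on $V$. ∎

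**Lemma 6.3.** *$I=P$, and the clusters in $V$ belong to branches at $c$ of multiplicity 4 or 8. A branch $u$ of multiplicity 8 has $e(u)\ge2$.*

*Proof.* For a branch of multiplicity 16, (5.3) gives $2\ge14/3$ if $I\ne P$, and $2e\ge12$ if $I=P$. Both are false, since $e\le3$. So $I=P$ by (6.2). For a branch of multiplicity 8 with $e=1$, (5.3) gives $2\ge6$. ∎

**Lemma 6.4.** *$k\ne2$.*

*Proof.* Suppose $k=2$. By (6.3), $V$ consists of four clusters of size 4. By (6.2), the clusters in $T'$ have size at most 2. For generic $z$ there is a plane with divisor $F_c+4z$. Take a pencil containing it whose axis is a generic line of this plane through $z$.

The inertia group has orbits of lengths $1,3,4,4,4,4$, and its orbits on the other four of the 24 points have length at most 2. It contains an element of order 3, which must fix at least nine points. This contradicts (2.6b). ∎

**Proposition 6.5.** *$m\ne2$.*

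*Proof.* We now have $k=3$ or $4$. Either $\psi$ is birational, or $k=4$ and $\psi$ is a double cover of a conic. If $k=3$, put $B_4=T'-B_3$. Since $N$ is transitive on $B_3$, the group $P$ induces on $O$ all even products of the transpositions on $B_1,\dots,B_4$. Let $\sigma_{ij}$ be the product of the transpositions on $B_i$ and $B_j$, and put $W_{ij}=[V,\sigma_{ij}]$. By (2.6c), $W_{12}$ and $W_{13}$ are distinct 2-spaces.

If $P_o$ contains an element inducing $\sigma_{ij}$ for every $o\in V$, then $P$ contains the translations by $W_{ij}$. For, two such elements, fixing $o$ and $o'$, differ by the translation by $(\sigma_{ij}-1)(o-o')$.

*Case 1: $\psi$ is birational.* By (5.1iii), $P_o$ is transitive on the product of any two of $B_1,B_2,B_3$. So it induces both $\sigma_{12}$ and $\sigma_{13}$. Hence $P$ contains at least eight translations. By (6.3), $V$ consists of the clusters of two branches $u_1,u_2$ of multiplicity 8, with $e(u_i)\ge2$.

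By Bézout's theorem, $k=4$, and $\psi(u_1),\psi(u_2)$ are distinct double points of $\psi(C)$. At least one of them, say $\psi(u_1)$, does not lie on the generic tangent. A generic line through it gives a plane with divisor $12u_1+8u_2+2z+2z'$. In the pencil with axis $zz'$, the inertia group at this plane has orbit lengths $12,8,1,1,1,1$. This contradicts (2.7).

*Case 2: $\psi$ is a double cover $w:C\to\mathbb P^1$ of a conic.* Renumber so that $\psi(z_1)=\psi(z_2)$ and $\psi(z_3)=\psi(z_4)$. By (5.1iii), $P_o$ is transitive on $B_i\times B_j$ for $i\le2<j$, and so it induces $\sigma_{12}$. Hence $P$ contains the translations by $W_{12}$. Since $W_{13}\ne W_{12}$, the $P$-orbits on $V$ are not all cosets of $W_{12}$. So there is a branch $u_1$ at $c$ of multiplicity 8. By (6.3), $w$ is ramified there.

Let $u_2$ be another branch at $c$, of multiplicity $\nu\in\{4,8\}$. Normalize $w$ so that $w(u_1)=\infty$ and $w(u_2)=0$. Fix a generic plane $H_1$. The pencil spanned by $H_1$ and a plane through $c$ has local equation at $u_2$
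$$y=y_0(1+aw^2+bw^4),\qquad\mathrm{ord}\,y_0=\nu,$$
where $a,b$ are coordinates of the latter plane. For generic $a,b$ the inertia group lies in the 2-group $I$.

For generic $a$, the Newton polygon does not depend on $b$. Indeed, for $j=1,2$ we have $D^j(w^4y_0)=w^4D^jy_0$, while $D^j(y_0(1+aw^2))$ has order at most that of $D^jy_0$. The value $j=4$ matters only if $\nu=8$. In that case $w$ has order 2 by (6.3). Then $\tau^4D^4(y_0(1+aw^2))$ has order at most 12, while $\tau^4D^4(w^4y_0)$ has order at least 16.

By (2.5iii), the inertia group for $b=0$ therefore induces a 2-group on the cluster of $u_2$. But for $b=0$ the plane has divisor $F_c+4u_1+2z+2z'$. So this inertia group has an orbit of length 12, and contains an element of order 3. That element fixes at least $\nu+4\ge8$ points, contrary to (2.6b). ∎

## 7. The case $m=4$

**Lemma 7.1.** *$G=M_{24}$, and $O=B_1\cup B_2$ is an octad. The group $N$ consists of translations of the complement $V$, and $|N|\ge4$. Moreover, $J=I_{xy}$ and $|J:N|=|I:P|=3$.*

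*Proof.* The group $N\ne1$ fixes $O$ pointwise, so $O$ is an octad and $N$ consists of translations. By (5.1i), $P$ induces on $O$ a direct product of regular groups on $B_1$ and $B_2$. As it lies in $A_8$, both factors are four-groups. Let $W$ be the corresponding 2-space in (2.6c).

For $h\in P$, the relation $h(o)-o\in N$ holds for at least 14 points $o\in V$, and hence for all. So $N\ge W$, and $\Delta=\emptyset$. Finally, $I_{xy}/N$ is cyclic and acts faithfully on $O$ with orbit lengths $1,1,3,3$. The Sylow 2-subgroup of $J$ has the same orbits as the semiregular group $N$, and so equals it. ∎

The secant pencil has degree 22, so its different has degree $42+2g$. The places $z_1$ and $z_2$ contribute 2 each. Let $b$ be the number of clusters in $V$. A cluster consisting of $j$ orbits of $N$ has conductor $js$, where $s$ does not depend on the cluster. So the contribution of $H$ to the different is
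$$4+(16-b)+16s/|N|. \tag{$*$}$$

**Lemma 7.2.** *$k\ge3$.*

*Proof.* If $k=2$, then $g=0$ and there are no cusps. By $(*)$, $16s/|N|=22+b$. Since $|J:N|=3$, some cluster is a single $N$-orbit, so $s$ is an odd integer. If $|N|=4$, then $b=4$ or $2$, giving $s=13/2$ or $6$. If $|N|=8$, then $b=2$ and $s=12$.

So $|N|=16$ and $s=23$. By (5.3) and (2.5ii), at least twelve of the fifteen breaks equal $1/3$. The lower ramification numbers of the abelian group $N$ are three times the breaks. At least twelve of them equal 1, so by the Hasse–Arf theorem [12] all are congruent to 1 modulo 4. Their sum is then $\equiv15\pmod4$. But this sum is $3s=69$. ∎

**Lemma 7.3.** *There is exactly one cusp $a$. We have $16\le\deg F_a\le20-\deg F_c$, and the branches at $a$ contribute $22+2g$ to the different of the secant pencil.*

*Proof.* The cluster $B_3$ is an $N$-orbit, so $|N|=4$, and $F_c$ is divisible by 4. Near $z_3$ the local equation is $H/H_1=\ell^4H_2/H_1$, where $H_2$ is a plane through $c$ but not $z_3$, and $\ell$ has a simple zero. Since $z_3$ is a smooth point of $X$, the derivative of $H_2/H_1$ does not vanish there. So $\delta=4$ and $s=1$.

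Now $(*)$ equals $24-b<42$. Hence there is a cusp $a$. By (5.4) it is unique, and $\deg F_a\ge16$.

The planes through the line $ac$ have divisors divisible by 4. Their base divisor contains $F_a+F_c$, and their moving part has degree at least 4. This gives the inequality. In particular, $\deg F_c\le4$, so $b=4$ and $(*)$ equals 20. ∎

**Lemma 7.4.** *There is a pencil $\Pi$ of planes through $c$ whose divisors are $8L$, where $L$ runs through a pencil of degree 3 with separable moving part.*

*Proof.* For generic $z$, let $D$ be the member of the net tangent at $z$. Its multiplicity $\epsilon$ at $z$ is a power of 2 [13], so $\epsilon=2$ or 4. Consider the plane with divisor $F_c+4D$, and the pencil whose axis is a generic line of this plane through $z$. The inertia group has orbits of lengths 1 and $4\epsilon-1$. All its other orbits have lengths divisible by 4.

If $\epsilon=4$, it contains an element of order 5. By (2.6b), this has a 5-cycle on the remaining eight points, which therefore form an orbit. But a solvable transitive group of degree 8 has no 5-cycle.

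So $\epsilon=2$, and there is an element of order 7. It fixes only two of the remaining sixteen points, so these form orbits of length 8 or 16. Thus $F_c+4D=8L$, where $\deg L=3$ and $z$ occurs simply in $L$.

The divisors $L$ move in an irreducible family, and the divisors $8L$ are linearly equivalent. Since the 8-torsion of $\mathrm{Pic}\,C$ is finite, the $L$ are linearly equivalent. So every plane in the span of the $8L$ has divisor divisible by 8. As $m=4$, this span is not the whole net of planes through $c$, and hence it is a pencil. ∎

Some member of $\Pi$ contains $a$. If $\nu_1,\nu_2,\dots$ are the multiplicities of the branches at $a$, it follows that
$$\sum\lceil\nu_i/8\rceil\le3. \tag{$**$}$$

**Lemma 7.5.** *Suppose $8(z+z'+z'')$ is the divisor of a plane, where $z,z',z''$ are distinct places lying over neither $a$ nor $c$. If $c,z,z'$ are not collinear, then $z,z',z''$ are collinear.*

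*Proof.* Otherwise, in the pencil with axis $zz'$, the inertia group at this plane has orbit lengths $1,1,7,7,8$. Its Sylow 2-subgroup is then nontrivial and fixes sixteen points. ∎

**Lemma 7.6.** *$g=0$, and $F_a$ has the form $20u$ or $16u+3u'$.*

*Proof.* Suppose $g>0$. By (7.3), $\deg F_a=16$, $F_c=0$, and the planes through $ac$ have divisors $F_a+4E$, where $E$ runs through the fibres of a map $w$ of degree 2. The group $J_a$ fixes eight points, so it is a group of translations of the other sixteen. By $(**)$ it has at most two orbits on these. Now (7.3) and (2.5i) give $22+2g\ge2(16-2)$, so $g\ge3$.

By the Castelnuovo–Severi inequality, the moving part of the pencil $|L|$ must be $w$. So $L=z_0+E$ for a fixed place $z_0$. Since $\Pi$ is not the pencil with axis $ac$, the place $z_0$ does not lie over $a$. These two pencils span the net of planes through $c$, and so $\psi$ factors through $w$. Thus, for a generic fibre $z+z'$ of $w$, the line $zz'$ contains $c$. By (7.5) it also contains $z_0$. Then $z$ lies on the fixed line $cz_0$, which is absurd.

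So $g=0$, and the branches at $a$ contribute 22 to the different. If $J_a$ were a 2-group, they would contribute at least $2(16-3)=26$. Since $J_a$ fixes four points, (2.7) applies, and there are three cases.

If $J_a$ induces $\mathbb Z_5$, then its orbits on the 20 points have lengths $5\cdot2^i$. By $(**)$, $F_a=20u$.

If $J_a$ induces $\mathbb Z_3$, then each of the two invariant tetrads contributes at least 1 to $(**)$. The other twelve points contribute at least 2. This is impossible.

If $J_a$ induces $A_4$, then the invariant tetrad contributes at least 1 to $(**)$. So it contains just one cluster of a branch at $a$, of size 3 or 4, and the other sixteen points form one orbit or two orbits of length 8. An element of order 3 fixes only one of these sixteen points, so they form one orbit. If $F_a=16u+4u'$, then (2.5i) gives a contribution of at least $(15+5)+(3+1)=24$ to the different. Hence $F_a=16u+3u'$. ∎

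**Proposition 7.7.** *$X$ is equivalent to $X_1$ or $X_2$.*

*Proof.* Put $u$ at $t=\infty$, and $u'$ (if present) at $t=0$. View $\Lambda$ as a space of polynomials of degree at most 24. In both cases of (7.6), the base divisor of the planes through $ac$ has degree 20, and $F_c=0$.

*Case 1: $F_a=20u$.* The planes through $ac$ form the space $\langle1,t^4\rangle$, and those through $a$ form $\langle1,t^4,f\rangle$ with $\deg f\le3$. The pencil $\Pi$ is $\langle1,h^8\rangle$ with $h$ a cubic. Thus $\Lambda=\langle1,f,t^4,h^8\rangle$.

A zero of $f'$ would give a second cusp. So we may take $f=t+\beta t^2$. After a translation of $t$, we may take $h=t^3+\lambda t$.

By (7.5), the three roots of $h+\kappa$ are collinear for generic $\kappa$. Hence $1,f,t^4$ are linearly dependent modulo $h+\kappa$. Since $t^4\equiv\lambda t^2+\kappa t$, this means that $\lambda=\beta\kappa$. So $\lambda=\beta=0$, and $X=X_1$.

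*Case 2: $F_a=16u+3u'$.* The planes through $ac$ form the space $\langle t^4,t^8\rangle$. Those through $a$ form $\langle t^4,t^8,f\rangle$, where $f=t^3+f_5t^5+f_6t^6+f_7t^7$. A nonzero root of $f'$ would give a second cusp, so $f_5=f_7=0$. If $f_6\ne0$, the plane $f$ has multiplicity 18 at $u$. The inertia group of a generic pencil containing it would then have an element of order 9. So $f=t^3$.

The member of $\Pi$ through $a$ is $t^8$, and no other member passes through $a$. Hence $\Pi=\langle t^8,h^8\rangle$, where $h=t^3+\lambda t^2+\mu$ with $\mu\ne0$.

By (7.5), $t^3,t^4,t^8$ are linearly dependent modulo $h+\kappa t$ for generic $\kappa$, and hence so are $1,t,t^5$. The coefficient of $t^2$ in the remainder of $t^5$ is $\lambda^3+\mu$. Therefore $\mu=\lambda^3$, and $\Pi$ contains $(t+\lambda)^{24}$. Rescaling $t$ gives $X=X_2$. ∎

## 8. Completion of the proofs

*Proof of Theorem I.* If $G$ is affine, then (4.1) shows that $X$ is strange and has the form in (ii). By (2.3) and (5.2), $G=AGL(n,2)$.

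Suppose $G$ is not affine. If $X$ is not strange, then (i) holds by (2.2). If $X$ is strange and $r=3$, then (iii) holds by (5.2), (6.5), (7.1) and (7.7).

It remains to exclude strange curves with $r\ge4$. A general projection of such a curve to $\mathbb P^3$ is strange, so $G=M_{24}$ by (2.3). Now project instead from a generic point of $X$. This gives a curve of degree 23 in $\mathbb P^{r-1}$. Its sectional monodromy group is a nontrivial normal subgroup of the point stabilizer $M_{23}$, and so is $M_{23}$. By (2.3), some curve in $\mathbb P^3$ then has group $M_{23}$, contrary to what has just been proved. ∎

*Proof of Theorem III.* Any four points of $\Omega$ are independent, so $G$ is 4-transitive. The only group allowed by Theorem I when $r\ge4$ is $AGL(n,2)$ with $n\ge3$, and this is not 4-transitive. Hence $G\ge A_d$. Then $G$ is transitive on the subsets of $\Omega$ of any given size, so these subsets all have the same Hilbert function. ∎

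A curve that is not strange satisfies the trisecant lemma, while the curves in (ii) and (iii) are strange. This decides the third alternative of (2.2).

**Corollary 8.1.** *If $r\ge3$ and $X$ is not strange, then either $G\ge A_d$ or $X$ is equivalent to $(1:t:t^q:t^{q+1})$.*

**Corollary 8.2.** *None of $M_{11}$, $M_{12}$, $M_{22}$, $\mathrm{Aut}\,M_{22}$, $M_{23}$, in a 3-transitive action, is the sectional monodromy group of a curve in $\mathbb P^r$ with $r\ge3$.*

## 9. Concluding remarks

1. The classification of the finite simple groups enters only through the lists of multiply transitive groups, and through (2.2).

2. The hypothesis $r\ge3$ cannot be dropped from (8.2). Both $M_{11}$ and $M_{23}$ occur for plane monomial curves [9]. We have not considered plane curves, nor curves whose generic secant is a trisecant.

3. Since $M_{24}$ is self-normalizing in $S_{24}$, Theorem II shows that
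$$t^{24}+t^{16}+\beta t^8+\alpha t^4+\gamma t^3+1$$
has Galois group $M_{24}$ over $\mathbb F_2(\alpha,\beta,\gamma)$.
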